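\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Emergence and angle selection of coniform stromatolites\\
under a motile microbial mat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uniform upward growth and mineral accretion can preserve a conical
stromatolite for a time, but they cannot create one. Here we add a microbial
population that drifts upslope, and determine the long-time behaviour of the
resulting model in three dimensions and at finite slope. We prove that a
generic gentle perturbation of a flat periodic mat, however small, grows into
an explicit steady form with a thickened crest. The form does not depend on
the perturbation. For widely spaced structures it is fixed by one number $\mu$,
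which compares microbial with mineral growth. Domes form when $\mu<4\pi\ln2$.
Cones form when $\mu>4\pi\ln2$, and their flank angle is related to $\mu$ by
an exact formula. Without upslope drift all relief decays.
\end{abstract}

\section{Introduction}

Coniform stromatolites from the 3.45 Ga Warrawoona Group are among the oldest
structures attributed to life \cite{HGHT}. How far their shape supports that
attribution depends on which processes can make a cone, and the origin of early
stromatolites is still debated \cite{Lowe,Cart}. Here we analyse a model in
which microbes glide upslope over the surface that they are building. We prove
that cones then arise from an almost flat floor, persist indefinitely, and take
an angle that is set by the growth parameters. A sharp threshold separates
them from domes. The crest of the selected form is thickened and rich in mat
material, as in Conophyton \cite{BSMP}.

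Much of the modelling of stromatolites starts from the interface equation of
Kardar, Parisi and Zhang (KPZ) \cite{KPZ}, which Grotzinger and Rothman
\cite{GR} interpreted in abiotic terms. Batchelor, Burne, Henry and Jackson
\cite{BBHJ} gave a biotic interpretation to its noiseless form without surface
tension,
\begin{equation}
\frac{\partial h}{\partial t}=v+\lambda\left(1+\tfrac12|\nabla h|^2\right).
\label{old}
\end{equation}
Starting from conical profiles, they obtained domes when the vertical growth
rate $v$ is at most comparable to the accretion rate $\lambda$, and cones when
$v\gg\lambda$. These cones are inherited from the initial condition. As a
sequel \cite{BBHS} observed, $v$ only translates the surface, and a protrusion
relaxes to an ever flatter paraboloid. J\"ogi and Runnegar \cite{JR} argued from
simulations that cones need upslope transport, which they ascribed to motile
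microbes. Cuerno et al.\ \cite{CEGH} concluded that KPZ models cannot decide
biogenicity and discussed alternatives. Simulations based on aggregation
\cite{DPV} and on irradiance-dependent growth \cite{OAS} give a range of forms,
including sharply pointed ones.

The closest quantitative theory is that of Petroff et al.\ \cite{P13}, in which
diffusion through the mat makes precipitation faster where curvature is high.
They derived a steadily translating conical form and compared it with fossils.
However, a speed that increases with curvature amplifies ripples at a rate
proportional to the square of their wavenumber. Such a law can describe a steady
form, but does not by itself determine the approach to it. To our knowledge no
earlier stromatolite model has been shown to converge from a general initial
surface to a cone of selected angle, or to have an exact threshold between
domes and cones.

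\section{The model}

Modern analogues of Conophyton are built by gliding filamentous cyanobacteria,
whose upward movement has been attributed to phototaxis \cite{WBB}. We keep the
two processes of Ref.~\cite{BBHJ} and add this movement explicitly. The surface
advances by
\begin{enumerate}
\item uniform upward growth at rate $v$,
\item mineral accretion normal to the surface at rate $\lambda>0$,
\item normal growth in proportion to the local density $\rho$ of a motile
population of fixed size.
\end{enumerate}
We give the population a flux of Keller--Segel type \cite{KS},
$-D\nabla_S\rho+\chi\rho\nabla_Sh$, where $\nabla_S$ is the gradient along the
surface. Gliding is fast compared with accretion, so we take this flux to vanish.
Then $\rho\propto e^{\beta h}$, with $\beta=\chi/D$ positive for upslope drift.

The height $h(x,t)$, $x\in\mathbb R^2$, is periodic with respect to a lattice.
The cell $C$ consists of the points nearer to the origin than to any other
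lattice point, and $\ell$ is the largest value of $|x|$ on its boundary. The
height evolves according to
\begin{equation}
\frac{\partial h}{\partial t}
=v+\left(\lambda+\frac{M\,e^{\beta h}}{\int_Ce^{\beta h}\,dS}\right)
\sqrt{1+|\nabla h|^2},
\qquad dS=\sqrt{1+|\nabla h|^2}\,d^2x .
\label{model}
\end{equation}
Here $M$ is the volume that the motile population adds to one cell in unit time.
Equation (\ref{old}) is the small-slope form of the case $M=0$. The balance of
microbial and mineral growth is measured by the dimensionless number
\begin{equation}
\mu=\beta^2M/\lambda .
\end{equation}

Creases form where neighbouring flanks meet. We continue the solution through
them by Huygens' principle, which is the control formulation of the usual
viscosity solution \cite{ES}. In the frame rising at speed $v$, the solid at
time $t$ consists of the points that can be reached from the initial solid by
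paths whose speed at height $z$ never exceeds $\lambda+A(t)e^{\beta z}$. A
solution of (\ref{model}) is such an evolution in which $A$ is continuous and
$A(t)\int_Ce^{\beta h}dS=M$. We write $m(t)=\max h$ for the summit height and
call $\max h-\min h$ the relief.

\section{Results and discussion}

Although equation (\ref{model}) is non-linear and non-local, its steady forms
are explicit. Let $r=\beta|x|$, let $U=\beta(m-h)$ be the scaled depth below
the summit, and let $\theta$ be the local dip, so that $U'(r)=\tan\theta$. For
a form rising at speed $v+\lambda\sec\Theta$, with $0<\Theta<\pi/2$, equation
(\ref{model}) gives
\begin{equation}
\cos\theta=\cos\Theta+(1-\cos\Theta)e^{-U},
\qquad\text{and hence}\qquad
\frac{d\theta}{ds}=\cos\theta-\cos\Theta ,
\label{steady}
\end{equation}
where $s$ is scaled arc length along a meridian. Integration yields the profile
$U=U_\Theta(r)$ in parametric form,
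\begin{equation}
r=\theta+\cot\Theta\,\ln\frac{\sin\frac12(\Theta+\theta)}{\sin\frac12(\Theta-\theta)},
\qquad
U=\ln\frac{1-\cos\Theta}{\cos\theta-\cos\Theta},
\qquad 0\le\theta<\Theta .
\label{profile}
\end{equation}
This is a cone of dip $\Theta$ with a rounded tip. Indeed (\ref{profile}) shows
that $r\tan\Theta-U$ increases with $\theta$ and that
\begin{equation}
0\le r\tan\Theta-U_\Theta(r)\le\Theta\tan\Theta+\ln(2+2\cos\Theta).
\label{offset}
\end{equation}
As a plane curve, (\ref{profile}) is known as the V-shaped front of curvature
flow with a driving force \cite{NT}. Here it is the meridian of a surface
governed by a law with no curvature term.

The normalisation in (\ref{model}) requires $G_{\beta C}(\Theta)=\mu$, where for
a plane region $\Omega$
\begin{equation}
G_\Omega(\Theta)=(\sec\Theta-1)\int_\Omega e^{-U_\Theta(|x|)}
\sqrt{1+U_\Theta'(|x|)^2}\;d^2x .
\label{GOmega}
\end{equation}
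The main result is that the dynamics selects this form.

\begin{theorem}\label{main}
Let $\lambda,\beta,M>0$. Let the initial surface $h_0$ be periodic and $C^2$,
with one highest point per cell, taken as the origin. Suppose that the Hessian
of $h_0$ is negative definite at that point and that its eigenvalues exceed
$-\beta$ everywhere. Then (\ref{model}) has a unique solution for all $t\ge0$,
and the surface remains a Lipschitz graph. The equation
$G_{\beta C}(\Theta)=\mu$ has exactly one root in $(0,\pi/2)$, and as
$t\to\infty$
\begin{equation}
\frac{dm}{dt}\to v+\lambda\sec\Theta,\qquad
m(t)-h(x,t)\to\beta^{-1}U_\Theta(\beta|x|)\quad\text{uniformly on }C .
\end{equation}
\end{theorem}

The proof is given in Appendix~A. No symmetry is assumed. The condition on the
highest point is generic, and the curvature condition holds for every
perturbation of a flat floor that is small enough in $C^2$. Lower bumps are
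eventually buried, and the surface becomes an egg-carton array of circular
structures that meet along the cell boundaries.

When the cell is the whole plane, the integral (\ref{GOmega}) can be reduced
further. By (\ref{steady}), $(\sec\Theta-1)e^{-U}ds=\sec\Theta\,d\theta$, so
that $G_{\mathbb R^2}=2\pi\sec\Theta\int_0^\Theta r\,d\theta$. The logarithm in
$r$ integrates to
$2\int_{\Theta/2}^{\Theta}\ln\sin\phi\,d\phi-2\int_0^{\Theta/2}\ln\sin\phi\,d\phi$,
whose derivative with respect to $\Theta$ is $2\ln(2\cos\frac12\Theta)$. Hence
\begin{equation}
G(\Theta):=G_{\mathbb R^2}(\Theta)=\frac{\pi\Theta^2}{\cos\Theta}
+\frac{4\pi}{\sin\Theta}\int_0^\Theta\ln\left(2\cos\tfrac12\phi\right)d\phi .
\label{G}
\end{equation}
This does not vanish as $\Theta\to0$. It tends to
\begin{equation}
\mu_c=4\pi\ln2\approx8.71 ,
\end{equation}
and this value separates domes from cones.

\begin{theorem}\label{threshold}
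The function $G$ increases strictly from $\mu_c$ to $\infty$ on $(0,\pi/2)$.
Fix $\mu$ and a cell $C_1$, and let $\beta C=LC_1$. Let $\Theta_L$ be the angle
selected in Theorem~\ref{main}, and let $Z_L(X)=U_{\Theta_L}(L|X|)$, $X\in C_1$,
be the final depth profile. The following hold as $L\to\infty$, uniformly in $X$.
\begin{enumerate}
\item[(a)] If $\mu<\mu_c$, then $Z_L(X)\to2\ln\cosh(\kappa|X|)$, where $\kappa>0$
is the unique root of $2\int_{\kappa C_1}\sech^2|Y|\,d^2Y=\mu$. The form is a
dome, with bounded relief and rounding on the scale of the whole cell.
\item[(b)] If $\mu>\mu_c$, then $\Theta_L$ decreases to the root $\Theta_\infty$
of $G(\Theta_\infty)=\mu$, and $Z_L(X)/L\to|X|\tan\Theta_\infty$. The form is a
cone, with relief proportional to the cell width.
\item[(c)] If $\mu=\mu_c$, the relief tends to infinity but is $o(L)$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~B. In a finite cell the transition is a smooth
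crossover. The threshold recalls the critical mass of two-dimensional chemotaxis
\cite{CP}, although here the supercritical state is a steady cone and there is
no collapse. It replaces the condition $v\gg\lambda$ of Ref.~\cite{BBHJ} by an
exact one: the mean growth rate $M/|C|$ due to the motile population must exceed
$4\pi\ln2\,\lambda/(\beta^2|C|)$. Steep cones need only a modest excess.
By (\ref{G}), dips of $45^\circ$, $60^\circ$ and $75^\circ$ correspond to
$\mu/\mu_c\approx1.4$, $1.9$ and $3.6$.

The direction of the drift is essential. Loose grains that move downhill
correspond to $\beta<0$, and a population with no bias to $\beta=0$.

\begin{proposition}
If $M=0$, or if $M>0$ and $\beta\le0$, the relief of any periodic solution of
(\ref{model}) is at most $\ell^2/(\lambda t)$ for $t\ge\ell/\lambda$.
\end{proposition}

\begin{proof}
Work in the frame rising at speed $v$. The summit rises at the speed
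$dm/dt\ge\lambda$ allowed at its own height, and at least this speed is allowed
at every lower height. The solid therefore contains the ball of radius
$a=m(t)-m(0)\ge\lambda t$ about each initial summit. Every point lies within
horizontal distance $\ell$ of such a summit, so the relief is at most
$a-\sqrt{a^2-\ell^2}\le\ell^2/a$.
\end{proof}

More generally, no law $\partial h/\partial t=F(\nabla h,\nabla\nabla h)$ that
obeys the comparison principle can increase relief, because the surface is
trapped between two flat solutions rising at the same speed. This covers
equation (\ref{old}) and the noiseless model of Ref.~\cite{GR}, whatever
interpretation is given to their coefficients.

The selected form has the main features of Conophyton. Its laminae are vertical
translates of one another, so the true thickness of a thin lamina is proportional
to $\cos\theta$. The crest is thicker than the distant flank by the factor
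$\sec\Theta$, which is 2 for a dip of $60^\circ$. This ratio would hold for any
translating cone, and Theorem~\ref{main} shows that it is actually attained. By
(\ref{steady}), the share of normal growth due to the motile population is
$1-\cos\Theta/\cos\theta$. It is greatest on the axis and decays exponentially
over the horizontal distance $\beta^{-1}\cot\Theta$. Mat material is thus
concentrated in a narrow axial zone, which is where Conophyton has its thickened
and fenestral laminae \cite{BSMP,BBHJ}.

The model can be tested on a single axial section, without knowing growth times.
By (\ref{steady}), the curvature of a lamina in that section is
\begin{equation}
K=\beta(\cos\theta-\cos\Theta).
\label{test}
\end{equation}
A plot of $K$ against $\cos\theta$ should be a straight line, which determines
$\beta$ and $\Theta$. For a wide cone, (\ref{G}) then gives
$M/\lambda=G(\Theta)/\beta^2$. A growth law based on mean curvature would also
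involve the azimuthal curvature $\sin\theta/|x|$, which decays only
algebraically, so the two mechanisms can in principle be distinguished. We have
not made this comparison with specimens.

The model takes the spacing of the cones as given; a diffusive explanation of the
spacing is offered in Ref.~\cite{P10}. It omits noise and surface tension and
assumes a population of constant size. Nor can shape alone prove biogenicity,
since any process that distributed growth in the same way would produce the same
form. Within the model, however, the conclusion is definite. Lasting relief
requires that the agent of growth move uphill, as microbes can and as grains
moving under gravity do not, and the angle of a cone records how much that agent
contributed.

\appendix
\section{Proof of Theorem \ref{main}}

The proof follows the rays of Huygens' construction. Along each ray, a suitable
measure of steepness obeys a logistic equation driven by the summit growth rate.
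An inequality for weighted areas then prevents that rate from oscillating.

\subsection*{Scaled variables}

In the rising frame we may set $v=0$. No path climbs faster than the vertical
path from a summit, so $dm/dt=\lambda+Ae^{\beta m}$. Measure lengths in units of
$1/\beta$ and put
\[
\Omega=\beta C,\quad \tau=\beta\,(m(t)-m(0)),\quad u=\beta(m-h),\quad
\eps=\frac{Ae^{\beta m}}{\lambda},\quad j=\frac{\eps}{1+\eps}.
\]
Then $dt=(1-j)\,d\tau/(\beta\lambda)$. Dots denote derivatives in scaled time. A
path with horizontal position $\xi$ and depth $w\ge0$ below the summit is
admissible if
\begin{equation}
|\dot\xi|^2+(1-\dot w)^2\le W^2,\qquad W=1-j(\tau)(1-e^{-w}),
\label{adm}
\end{equation}
and the normalisation becomes
\begin{equation}
\eps\,I[u]=\mu,\qquad I[u]=\int_\Omega e^{-u}\sqrt{1+|\nabla u|^2}\,d^2x .
\label{norm}
\end{equation}
For $0<q\le1$ define
\[
\cos\theta_q(u)=1-q(1-e^{-u}),\qquad R_q(u)=\int_0^u\cot\theta_q(w)\,dw .
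\]
The angle $\theta_q(u)$ increases with $q$ and with $u$. By (\ref{steady}),
$U_\Theta$ is the inverse function of $R_q$ for $q=1-\cos\Theta$. To a point with
depth $w>0$ and dip $\theta$ we assign the steepness
\[
p=\frac{1-\cos\theta}{1-e^{-w}},\qquad\text{so that }\theta=\theta_p(w).
\]

By hypothesis the initial depth $u_0\ge0$ has Hessian at most $k$, for some
$k\in(0,1)$. Taylor's inequality at $x-\nabla u_0/k$ gives
$|\nabla u_0|^2\le2ku_0$, so $\cos\theta\ge(1+2ku_0)^{-1/2}\ge e^{-ku_0}$.
Since $u_0$ is bounded, initially $p\le p_0$ for some $p_0<1$. Since the summit
is non-degenerate, initially $p\ge p_1>0$ in a punctured neighbourhood of it.

\subsection*{Evolution with a prescribed rate}

\begin{lemma}\label{rays}
Let $p_0\le\bar p<1$ and let $j(\tau)$ be continuous with values in $[0,\bar p]$.
The solid is then $\{w\ge u(x,\tau)\}$, where $u$ is periodic and vanishes exactly
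on the lattice.
\begin{enumerate}
\item[(i)] Every point of the surface is the end of a ray
\begin{equation}
\dot\xi=W\sin\theta\;\mathbf e,\qquad \dot w=1-W\cos\theta,\qquad
\dot\theta=je^{-w}\sin\theta ,
\label{ray}
\end{equation}
with $\mathbf e$ a constant unit vector, $w(0)=u_0(\xi(0))$ and
$\tan\theta(0)\,\mathbf e=\nabla u_0(\xi(0))$. At the end point
$\nabla u=\tan\theta\,\mathbf e$, if $\nabla u$ exists there. Along a ray with
$w(0)>0$,
\begin{equation}
\dot p=e^{-w}\,p\,(j-p),\qquad 0\le p\le\bar p .
\label{logistic}
\end{equation}
\item[(ii)] The function $u$ is Lipschitz in $(x,\tau)$ and semiconcave in $x$
(its Hessian is bounded above), with constants independent of $\tau$ and $j$.
\item[(iii)] Periodic functions $u,\tilde u\ge0$ obeying these bounds in $x$
satisfy $|I[u]-I[\tilde u]|\le c\,\sup|u-\tilde u|$.
\item[(iv)] Two such rates $j,\tilde\jmath$ give, for $\tau\le T$,
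$\sup_x|u-\tilde u|\le c_T\int_0^\tau|j-\tilde\jmath|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The velocity sets (\ref{adm}) are compact and convex, so the solid is closed. We
use the boundary form of Pontryagin's principle \cite[Sec.~5.1]{Clarke}. It
states that every boundary point of a reachable set ends a trajectory that
maximises the Hamiltonian for a non-zero solution of the adjoint equation, and
that this solution is initially an outward normal to the initial set. Write the
covector dual to $(\xi,w)$ as $(P,-\zeta)=N(\sin\theta\,\mathbf e,-\cos\theta)$.
The maximised Hamiltonian is $WN-\zeta$, so $\dot P=0$ and
$\dot\zeta=-je^{-w}N$. This gives (\ref{ray}) with the stated initial data. A ray
with $w(0)=0$ stays at a lattice point. On any other ray $w$ is positive and
non-decreasing. With $b=1-e^{-w}$ we have $1-\cos\theta=pb$ and
\[
(pb)\dot{}=je^{-w}\,pb\,(2-pb),\qquad \dot b=e^{-w}\,b\,(j+p-jpb).
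\]
These give (\ref{logistic}). In particular $\cos\theta\ge1-\bar p$ and
$W\ge1-\bar p$ on all rays.

Any horizontal path can be made admissible by solving
\begin{equation}
\dot w=1-\left(W^2-|\dot\xi|^2\right)^{1/2},
\label{lift}
\end{equation}
as long as the root is real. Rays satisfy (\ref{lift}) with the root at least
$(1-\bar p)^2$, so the equation is smooth near them. Starting the same horizontal
path slightly deeper ends it slightly deeper. Hence the points just below any
boundary point belong to the solid. Every vertical line meets the solid, so the
closed solid has the form $\{w\ge u\}$.

Take a ray ending above $x$ at time $\tau$. Replace $\xi(\sigma)$ by
$\xi(\sigma)+\psi(\sigma)\eta$, where $\psi=1$ if $\tau\le1$ and
$\psi=\max(0,\sigma-\tau+1)$ otherwise. Solve (\ref{lift}) from the initial
surface. The change acts for at most unit time, so for $|\eta|\le\eta_0$ the
final depth is a $C^2$ function of $\eta$, with $\eta_0$ and the $C^2$ bound
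independent of $x$, $\tau$ and $j$. The first variation obeys
\[
\delta\dot w=\frac{je^{-w}}{\cos\theta}\,\delta w
+\dot\psi\,\tan\theta\;\mathbf e\cdot\eta ,
\]
and by (\ref{ray}) its solution is $\delta w=\psi\tan\theta\,\mathbf e\cdot\eta$.
Therefore
\[
u(x+\eta,\tau)\le u(x,\tau)+\tan\theta\;\mathbf e\cdot\eta+c|\eta|^2,
\qquad|\eta|\le\eta_0 .
\]
This holds at every $x$. It identifies the gradient and gives the Lipschitz and
semiconcavity bounds in $x$. For the bound in time, a stationary particle gives
$u(x,\tau+\delta)\le u(x,\tau)+\delta$. The ray ending above $x$ at time
$\tau+\delta$ gives $u(\xi(\tau),\tau)\le u(x,\tau+\delta)$ with
$|\xi(\tau)-x|\le\delta$. This proves (i) and (ii).

For (iii), let $\Phi(P)=\sqrt{1+|P|^2}$. By convexity,
\[
I[u]-I[\tilde u]\le c\sup|u-\tilde u|
+\int_\Omega e^{-u}\,\nabla\Phi(\nabla u)\cdot\nabla(u-\tilde u)\,d^2x .
\]
The Hessian of $u$ is a measure that is bounded above and has zero mean over the
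cell, so its total variation is bounded. The periodic field
$e^{-u}\nabla\Phi(\nabla u)$ therefore has uniformly bounded variation.
Integrating by parts, and then exchanging $u$ and $\tilde u$, proves (iii).

For (iv), suppose first that $\sup|j-\tilde\jmath|$ is below a small constant
depending on $T$. Use the horizontal path of a $j$-ray in (\ref{lift}) with the
rate $\tilde\jmath$. Gronwall's inequality gives
$\tilde u\le u+c_T\int_0^\tau|j-\tilde\jmath|$, and the reverse bound follows by
symmetry. The general case follows by subdividing the segment from $j$ to
$\tilde\jmath$.
\end{proof}

\subsection*{Existence and uniqueness}

Since $p<1$, we have $\cos\theta\ge e^{-u}$ almost everywhere, and so
$I[u]\le|\Omega|$. The same inequality says that $\arccos e^{-u}$ has Lipschitz
constant at most 1. It vanishes at the origin, so
\[
I[u]\ge I_0:=\int_{\Omega\cap\{|x|<\pi/2\}}\cos|x|\,d^2x>0 ,
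\]
whatever the value of $\bar p$. Equation (\ref{norm}) reads $j=\mu/(\mu+I[u])$.
Every solution therefore has
\[
j_0:=\frac{\mu}{\mu+|\Omega|}\le j\le j_1:=\frac{\mu}{\mu+I_0}<1 .
\]
Fix $\bar p=\max(p_0,j_1)$. By Lemma~\ref{rays}, the map
$j\mapsto\mu/(\mu+I[u])$ sends $C([0,T];[j_0,j_1])$ to itself. The images of $j$
and $\tilde\jmath$ differ at time $\tau$ by at most a constant times
$\int_0^\tau|j-\tilde\jmath|$. Picard iteration gives a unique fixed point for
every $T$. Since $j_0\le j\le j_1$, the range $\tau\ge0$ corresponds to all
$t\ge0$.

\subsection*{An inequality for weighted areas}

Let $0<j_-\le j_+<1$ and $\eps_\pm=j_\pm/(1-j_\pm)$. Call a Lipschitz function
$f$ on $[0,R]$ a \emph{profile} if $f(0)=0$, $f>0$ on $(0,R]$, and
$f'=\tan\theta$ with $\theta_{j_-}(f)\le\theta\le\theta_{j_+}(f)$ almost
everywhere. Put
\[
J[f]=\int_0^Re^{-f}\sec\theta\;r\,dr .
\]

\begin{lemma}\label{area}
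For each $u>0$, the quantity $\eps R_q(u)\csc\theta_q(u)$, with
$q=\eps/(1+\eps)$, increases strictly with $\eps$. If $j_-<j_+$, any two profiles
$f,\tilde f$ on $[0,R]$ satisfy $\eps_+J[f]>\eps_-J[\tilde f]$.
\end{lemma}

\begin{proof}
Write $\gamma=\cos\theta_q(u)$ and $\partial=\eps\,\partial/\partial\eps$. Then
$\partial\gamma=-(1-q)(1-\gamma)$ and $1-q<\gamma$, so
\[
\partial\ln\cot\theta_q=-\frac{1-q}{\gamma(1+\gamma)}>-\frac1{1+\gamma},
\qquad
\partial\ln\csc\theta_q=-\frac{(1-q)\gamma}{1+\gamma}>-\frac{\gamma^2}{1+\gamma}.
\]
At smaller depths $\gamma$ is larger, so the first bound also gives
$\partial\ln R_q(u)>-1/(1+\gamma)$. Hence
\[
\partial\ln(\eps R_q\csc\theta_q)>1-\frac{1+\gamma^2}{1+\gamma}
=\frac{\gamma(1-\gamma)}{1+\gamma}>0 .
\]

Now let $r_*$ be the largest $r\in[0,R]$ with $f(r)\ge\tilde f(r)$. On $[0,r_*]$
we use depth as the variable of integration. Along $f$ we have
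$r(u)\ge R_{j_+}(u)$ and $\csc\theta\ge\csc\theta_{j_+}(u)$. Along $\tilde f$ the
reverse inequalities hold with $j_-$. Thus
\begin{align*}
\eps_+\int_0^{r_*}e^{-f}\sec\theta\;r\,dr
&\ge\int_0^{f(r_*)}e^{-u}\,\eps_+R_{j_+}\csc\theta_{j_+}\,du\\
&\ge\int_0^{\tilde f(r_*)}e^{-u}\,\eps_-R_{j_-}\csc\theta_{j_-}\,du
\ge\eps_-\int_0^{r_*}e^{-\tilde f}\sec\tilde\theta\;r\,dr ,
\end{align*}
and the middle inequality is strict if $r_*>0$. On $(r_*,R]$ we have
$f<\tilde f$ and compare at equal radius instead. Since
$e^{-u}\sec\theta_q(u)=(1+\eps)/(\eps+e^u)$,
\[
\eps_+e^{-f}\sec\theta\ge\frac{\eps_+(1+\eps_-)}{\eps_-+e^{f}}
>\frac{\eps_-(1+\eps_+)}{\eps_++e^{\tilde f}}
\ge\eps_-e^{-\tilde f}\sec\tilde\theta .
\]
Adding the two ranges proves the lemma.
\end{proof}

Apply the lemma to two steady profiles and integrate over directions. This shows
that $G_\Omega$ is strictly increasing, so $G_\Omega(\Theta)=\mu$ has at most
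one root.

\subsection*{Convergence}

Let $j_-$ and $j_+$ be the lower and upper limits of $j(\tau)$ as
$\tau\to\infty$. By Lemma~\ref{rays}(ii), $u$ is bounded by a constant $\bar u$,
and so is $w$ on every ray that ends on the surface. Consider such a ray, ending
at time $\tau$ above an interior point $x\ne0$ of $\Omega$. We need three facts.

First, $\dot w\ge1-W\ge j_0(1-e^{-w})$, so $e^w-1$ grows at least at the
exponential rate $j_0$. Hence $u_0(\xi(0))\le e^{\bar u-j_0\tau}$, and the foot
$\xi(0)$ approaches the lattice as $\tau\to\infty$. For large $\tau$ the ray thus
starts with $p\ge p_1$, and (\ref{logistic}) keeps $p\ge\min(p_1,j_0)$. For any
$\delta>0$, the rate $j$ lies in $[j_--\delta,j_++\delta]$ after some fixed time.
From then on, (\ref{logistic}) drives $p$ towards this interval at an exponential
rate of at least $e^{-\bar u}\min(p_1,j_0)$. So all limit points of the final
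value of $p$ lie in $[j_-,j_+]$.

Second, $|x-\xi(0)|<|x|$. Otherwise we could start at the origin with depth zero
and head straight for $x$ at horizontal speed
$|\dot\xi|\,|x|/|x-\xi(0)|\le|\dot\xi|$. The right side of (\ref{lift}) increases
with depth and with horizontal speed. This path would therefore arrive at a depth
less than $u(x,\tau)$, which is impossible. All other lattice points are farther
from $x$ than the origin is. Hence $\xi(0)\to0$ and $\mathbf e\to x/|x|$.

Third, (\ref{adm}) and $W\le\cos\theta_{j_0}(w)$ imply
$|\dot\xi|\le\dot w\cot\theta_{j_0}(w)$. Hence
$|x-\xi(0)|\le R_{j_0}(u(x,\tau))$.

Any sequence of times tending to infinity has a subsequence along which $u$
converges uniformly to some $u_\infty$. By uniform semiconcavity the gradients
converge almost everywhere \cite[Sec.~3.3]{CS}, and by Lemma~\ref{rays}(iii)
$I[u]\to I[u_\infty]$. The three facts show that $u_\infty>0$ away from the origin
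and that, almost everywhere in $\Omega$,
\[
\nabla u_\infty=\tan\theta\,\frac{x}{|x|},\qquad
\theta_{j_-}(u_\infty)\le\theta\le\theta_{j_+}(u_\infty).
\]
For almost every polar angle $\phi$, the restriction $f_\phi$ of $u_\infty$ to the
radius of $\Omega$ in that direction is therefore a profile, and
$I[u_\infty]=\int_0^{2\pi}J[f_\phi]\,d\phi$.

Choose one such limit $u_\infty$ along which $j\to j_+$, and another
$\tilde u_\infty$ along which $j\to j_-$. By (\ref{norm}),
\[
\eps_+I[u_\infty]=\mu=\eps_-I[\tilde u_\infty].
\]
If $j_-<j_+$ this contradicts Lemma~\ref{area}. So $j$ converges, say to
$1-\cos\Theta$. The only profile is then $U_\Theta$, so every limit equals
$U_\Theta(|x|)$, and (\ref{norm}) becomes $G_\Omega(\Theta)=\mu$. Finally
$dm/dt=v+\lambda(1+\eps)\to v+\lambda\sec\Theta$. \qed

\section{Proof of Theorem \ref{threshold}}

Put $\eps=\sec\Theta-1$ and $q=1-\cos\Theta$. With depth as the variable,
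\[
G(\Theta)=2\pi\int_0^\infty e^{-u}\,\eps R_q(u)\csc\theta_q(u)\,du .
\]
This is strictly increasing by Lemma~\ref{area}, and its limits follow from
(\ref{G}). For fixed $\Theta$, the integral $G_{LC_1}(\Theta)$ increases strictly
with $L$ to $G(\Theta)$. Hence $\Theta_L$ decreases with $L$, and
$G(\Theta_L)>\mu$. If $G(\Theta)>\mu$, then $\Theta_L<\Theta$ for large $L$.
It follows that $\Theta_L\to\Theta_\infty$ when $\mu>\mu_c$, and (\ref{offset})
then gives (b). It also follows that $\Theta_L\to0$ when $\mu\le\mu_c$.

For small $\eps$ we have
$\tan\theta_q(u)=\sqrt{2\eps(1-e^{-u})}\,(1+O(\eps))$ uniformly in $u$, so
\[
R_q(u)=\sqrt{2/\eps}\;\operatorname{arcosh}(e^{u/2})\,(1+O(\eps)).
\]
If $\eps L^2\to2\kappa^2>0$, this gives
$U_\Theta(L|X|)\to2\ln\cosh(\kappa|X|)$ uniformly on $C_1$, and
\[
G_{LC_1}(\Theta)\to g(\kappa):=2\int_{\kappa C_1}\sech^2|Y|\,d^2Y .
\]
The function $g$ increases continuously and strictly from $0$ to
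$4\pi\int_0^\infty y\sech^2y\,dy=\mu_c$. Let $\eps_L=\sec\Theta_L-1$. Since
$G_{LC_1}$ is increasing in $\Theta$, for large $L$ we have
$\eps_LL^2>2\kappa^2$ if $g(\kappa)<\mu$, and $\eps_LL^2<2\kappa^2$ if
$g(\kappa)>\mu$. When $\mu<\mu_c$ this gives $\eps_LL^2\to2\kappa^2$ with
$g(\kappa)=\mu$, which proves (a). When $\mu=\mu_c$ it gives
$\eps_LL^2\to\infty$. As $U_\Theta$ increases with $\Theta$, the relief then tends
to infinity. It is $o(L)$ by (\ref{offset}), because $\Theta_L\to0$. This
proves (c). \qed

\end{document}
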